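\documentclass[conference]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\B}{\mathsf{B}}

\begin{document}

\title{Removing Link Noise from Distributed Variational Quantum Circuits with Two Communication Qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a variational quantum circuit (VQC) is spread over several quantum processing units (QPUs), each CX gate between QPUs inherits the noise of the Bell pair it consumes. Simulations of QPUs with two communication qubits have therefore favored architectures with few remote gates. We prove that, on the same hardware and with ideal local operations, this penalty can be removed for every architecture. We give a deterministic remote CX whose error $\delta$ can be made arbitrarily small whenever the raw pairs have fidelity above $0.5855$. At 3\% depolarizing link noise it uses $O(\delta^{-1.023})$ raw pairs. Earlier constructions of an arbitrarily accurate remote CX from such pairs need three communication qubits. We also prove that two is the minimum, and that no purification of Bell pairs on two communication qubits can match our protocol. A VQC classifier with $K$ remote gates thus recovers its monolithic accuracy without retraining, at a cost nearly quadratic in $K$. All results are analytical.
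\end{abstract}

\section{Introduction}
Distributed quantum computing (DQC) joins small QPUs through entanglement so that they can run circuits too large for any one of them \cite{caleffi}. Variational quantum circuits (VQCs) \cite{cerezo} are a natural workload, but their entangling layers cross QPU boundaries many times. Links are typically much noisier than gates within a QPU, and a small QPU has little memory to spare for repairing them.

S\"unkel et al.\ \cite{sunkel} studied this conflict on four QPUs, each with two data and two communication qubits. In their simulations, an ``Alternating Layers'' classifier with half the remote gates of a standard baseline was the most accurate under noise. They concluded that architectures should balance local and remote operations. Purification was outside their scope, and their remote-CX protocol occupies only one communication qubit per QPU at a time.

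In this work, we show that the second communication qubit is exactly what is needed to remove link noise. Assuming ideal local operations, we prove the following.
\begin{itemize}
\item Two communication qubits per QPU suffice for a remote CX of arbitrarily small error (Theorem~\ref{thm:main}). Hence every architecture, including the baseline, can be run at its monolithic accuracy (Corollary~\ref{cor:vqc}).
\item Purifying a Bell pair on these two qubits reduces its infidelity by at most a constant factor, however many raw pairs are spent (Theorem~\ref{thm:pair}). Our protocol therefore outperforms every method that purifies a pair on them and then runs the standard remote CX.
\item With one communication qubit, every protocol has an error floor. With two, our cost is nearly optimal among protocols that consume purified pairs one at a time (Theorem~\ref{thm:lower}).
\end{itemize}

Sec.~\ref{sec:bg} fixes the model and Sec.~\ref{sec:rel} reviews earlier work. Sec.~\ref{sec:app} describes the protocol, and Sec.~\ref{sec:res} contains the results with their proofs. Limitations are discussed in Sec.~\ref{sec:disc}, and Sec.~\ref{sec:con} concludes.

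\section{Background}\label{sec:bg}
We first recall the classifier and the standard remote gate, and then state the problem.

\subsection{Variational Quantum Algorithms}
A binary VQC classifier encodes a data point $\mathbf{x}$, applies trained layers of rotations and CX gates, and measures two qubits. The softmax prediction of the label $y=\pm1$ is the sign of
\begin{equation}
f(\mathbf{x})=\langle Z_0\rangle-\langle Z_1\rangle ,
\end{equation}
which is estimated from $S$ shots. We write $K$ for the number of CX gates between different QPUs. The ten-layer circuits of \cite{sunkel} have $K=30$ for the baseline and $K=15$ for ``Alternating Layers''.

\subsection{Distributed Quantum Computing}
For bits $x,z$, the Bell states are
\begin{equation}
\ket{\Phi_{xz}}=\frac{1}{\sqrt2}\sum_{l=0}^{1}(-1)^{zl}\ket{l,\,l\oplus x},\qquad \Phi=\Phi_{00}.
\end{equation}
We call $x$ the bit error and $z$ the phase error. A link supplies independent \emph{raw pairs}
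\begin{equation}
\omega_p=(1-p)\ket{\Phi}\bra{\Phi}+\tfrac{p}{4}I,\qquad 0<p<1 ,
\end{equation}
in which each nonzero pattern $(x,z)$ has probability $p/4$. Random bilateral rotations turn any pair of fidelity $F$ into $\omega_p$ with $p=4(1-F)/3$ \cite{bennett}.

The \emph{error} of a channel is half its diamond-norm distance from the intended unitary. Errors add at most linearly along a circuit. The standard remote CX \cite{eisert} consumes one pair. On $\Phi_{xz}$ it applies CX followed by $Z_c^zX_t^x$, where $c$ is the control and $t$ the target. Averaging over its measurement outcomes removes coherences between Bell states, so its error is $1-F$ for any pair of fidelity $F$.

\subsection{Problem Statement}
Two QPUs hold data registers of joint dimension $D$, with $D=16$ in \cite{sunkel}. The data are in an unknown state, possibly entangled with other QPUs, so they offer no free workspace. Each raw pair overwrites one communication qubit on each side. While it is delivered, only the data and the other communication qubits retain quantum information. Between deliveries, arbitrary noiseless local operations and classical communication (LOCC) are allowed. A gate protocol must stop with probability one and may not discard the data.

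We ask how many communication qubits and raw pairs are needed for a remote CX of error $\delta$.

\section{Related Work}\label{sec:rel}
The effect of noisy remote gates on circuits is studied in \cite{sunkel,sunkel2,sadhu}, and variational schemes adapted to imperfect links in \cite{hong,kim}. Circuit cutting avoids such gates, but its sampling cost is exponential in the number of cuts, also when assisted by imperfect entanglement \cite{piveteau,bechtold}.

D\"ur and Briegel \cite{dur} applied entanglement pumping to small nodes. Pumping on two qubits per node generally saturates below unit fidelity; see \cite{dulog} for a recent analysis. Jiang et al.\ \cite{jiang} reach arbitrarily high fidelity by pumping bit and phase errors on two levels, using three qubits per node in addition to the data.

The closest works are those of Campbell \cite{campbell} and of Li and Benjamin \cite{li}. They pump away one type of error and suppress the other by repeating a parity \emph{measurement} on the data. This needs only two extra qubits per node, but it projects the data. Li and Benjamin note that their scheme does not support general two-qubit gates, and that purified controlled-phase gates call for one more qubit per node. Theorem~\ref{thm:main} removes that requirement. Vaknin et al.\ \cite{vaknin} build CX gates from repeated parity measurements, assuming a link whose noise is already biased. B\"aumer Marty \cite{baumer} obtains quadratic error suppression with two qubits per module, in a different model where the link is a gate that acts on occupied qubits.

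Classic limits on purification concern one pair or a fixed number of pairs \cite{linden,kent}. Our limits restrict memory instead and hold for any number of pairs.

We take one-sided pumping from \cite{jiang,li} and the remote rotation from \cite{eisert}; small nonlocal rotations also appear in \cite{cirac}. That zero-mean angle errors cost only their variance is familiar from randomized compilation \cite{qdrift}. To our knowledge, their combination into a remote gate without an error floor is new, as are both lower bounds.

\section{Approach}\label{sec:app}
Let $U(\varphi)=\exp(\mathrm{i}\varphi Z_cZ_t)$. Up to a global phase,
\begin{equation}\label{eq:cx}
\mathrm{CX}=H_t\,e^{-\mathrm{i}\pi Z_c/4}\,e^{-\mathrm{i}\pi Z_t/4}\,U(\pi/4)\,H_t ,
\end{equation}
so it suffices to implement $U(\pi/4)$. We split it into many small rotations. A phase error on a pair damages the data, so we pump it away. A bit error only reverses one small rotation, and such reversals average out.

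The protocol has integer parameters $n,m\ge1$. Define
\begin{equation}\label{eq:par}
\begin{gathered}
\alpha=\left(1-\tfrac p2\right)^n+\left(\tfrac p2\right)^n,\\
\beta=\frac{(1-p)^n}{\alpha},\qquad \zeta=\frac{(p/2)^n}{\alpha},\qquad \theta=\frac{\pi}{4\beta m}.
\end{gathered}
\end{equation}
The following two steps are executed $m$ times.

\emph{Pump.} Store one raw pair. Then, $n-1$ times, load a fresh pair into the other communication qubits, apply a CX from the fresh to the stored qubit on each side, and measure both fresh qubits in the $X$ basis. If the two outcomes ever differ, restart this step. The data are not touched.

\emph{Rotate.} Let $a$ and $b$ be the stored qubits next to $c$ and $t$, respectively.
\begin{enumerate}
\item Apply CX from $c$ to $a$ and measure $a$ in the $Z$ basis, with outcome $u$.
\item Apply $X_b^u$ and then $\exp(\mathrm{i}\theta Z_bZ_t)$.
\item Measure $b$ in the $X$ basis, with outcome $v$, and apply $Z_c^v$.
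\end{enumerate}

No more than two communication qubits per QPU are ever in use. The partial result is held in the angle by which the data have been rotated, which is why no third qubit is needed.

\section{Results}\label{sec:res}
We analyze the protocol, apply it to VQC architectures, and then prove the two limits.

\subsection{A Remote CX without an Error Floor}
\begin{lemma}\label{lem:pump}
A pumping attempt succeeds with probability $\alpha$. The resulting pair is a mixture of the $\Phi_{xz}$ with $\Pr[z=1]=\zeta$ and $\mathbb{E}(-1)^x=\beta$.
\end{lemma}
\begin{proof}
The two CX gates map a stored $\Phi_{xz}$ and a fresh $\Phi_{x'z'}$ to a stored $\Phi_{x\oplus x',z}$ and a fresh $\Phi_{x',z\oplus z'}$. The measurement reveals $z\oplus z'$. An attempt therefore succeeds exactly when all $n$ phase errors agree, and the final bit error is the parity of the $n$ bit errors. For one raw pair, $\Pr[z=1]=p/2$ and
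\[
\mathbb{E}[(-1)^x\mathbf 1_{z=0}]=1-p,\qquad \mathbb{E}[(-1)^x\mathbf 1_{z=1}]=0 .
\]
Independence gives the three values.
\end{proof}

\begin{lemma}\label{lem:rot}
On the pair $\Phi_{xz}$, the rotation step applies $Z_c^z\,U((-1)^x\theta)$ up to a global phase, for all outcomes $u,v$.
\end{lemma}
\begin{proof}
Take the input $\ket{j}_c\ket{k}_t$. Outcome $u$ selects the term $l=u\oplus j$ of the pair, with amplitude $(-1)^{z(u+j)}/\sqrt2$. After $X_b^u$, qubit $b$ holds $j\oplus x$, so the local rotation contributes $\exp(\mathrm{i}\theta(-1)^{j+k+x})$. Outcome $v$ contributes $(-1)^{v(j+x)}/\sqrt2$, and the correction contributes $(-1)^{vj}$. The product is
\[
\tfrac12(-1)^{zu+vx}\,(-1)^{zj}\exp\!\big(\mathrm{i}\theta(-1)^{x}(-1)^{j+k}\big),
\]
and the first factor does not depend on $j,k$.
\end{proof}

\begin{theorem}\label{thm:main}
With two communication qubits per QPU, the protocol implements a remote CX with error at most
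\begin{equation}\label{eq:main}
\frac{\pi^2}{16m}\left(\frac1{\beta^2}-1\right)+m\zeta ,
\end{equation}
using $M\le mn/\alpha$ raw pairs on average. If $p<1-1/\sqrt5\approx0.553$, every error $\delta\in(0,\frac12)$ is attainable with
\begin{equation}
M=O\!\left(\delta^{-1-\kappa}\log\tfrac1\delta\right),\quad
\kappa=\frac{2\ln\frac{1-p/2}{(1-p)^2}}{\ln\frac{4(1-p)^2}{p(2-p)}} .
\end{equation}
The implied constant depends only on $p$.
\end{theorem}
\begin{proof}
Let $(x_i,z_i)$ be the errors of the $i$-th pumped pair. They are independent for different $i$, and independent of the data. By Lemma~\ref{lem:rot}, the $m$ steps apply
\[
Z_c^{z_1+\dots+z_m}\,U(\varphi),\qquad \varphi=\theta\sum_{i}(-1)^{x_i}.
\]
The first factor is nontrivial with probability at most $m\zeta$. Dropping it therefore changes the error by at most $m\zeta$, whatever its correlation with $\varphi$.

By Lemma~\ref{lem:pump}, $\xi=\varphi-\pi/4$ has mean zero and variance $m\theta^2(1-\beta^2)$, which is the first term of \eqref{eq:main}. Let $\rho$ be any state of the data and a reference. The second derivative of $U(\xi)\rho U(\xi)^\dagger$ in $\xi$ is a double commutator with $Z_cZ_t$, so its trace norm is at most $4$. Taylor's theorem gives
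\[
\big\|U(\xi)\rho U(\xi)^\dagger-\rho-\mathrm{i}\xi[Z_cZ_t,\rho]\big\|_1\le2\xi^2 .
\]
The linear term averages to zero. Hence the averaged rotation has error at most $\mathbb{E}\xi^2$, which proves \eqref{eq:main}. Each pumped pair takes $1/\alpha$ attempts on average, and each attempt uses at most $n$ raw pairs.

For the second claim, put $\sigma=(1-p)/(1-p/2)$ and $\varrho=p/(2-p)$. Then $\beta\ge\sigma^n/2$ and $\zeta\le\varrho^n$. The condition on $p$ is equivalent to $\varrho<\sigma^2$. Choose
\[
n=\left\lceil\frac{\ln(12/\delta^2)}{\ln(\sigma^2/\varrho)}\right\rceil,\qquad
m=\left\lceil\frac{5}{\delta\sigma^{2n}}\right\rceil\le\frac{6}{\delta\sigma^{2n}} .
\]
The first term of \eqref{eq:main} is at most $\pi^2\delta/20<\delta/2$. The second is at most $6(\varrho/\sigma^2)^n/\delta\le\delta/2$. Finally,
\[
M\le\frac{6n}{\delta}\big((1-p/2)\sigma^2\big)^{-n}=O\!\left(\delta^{-1-\kappa}\log\tfrac1\delta\right).\qedhere
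\]
\end{proof}

The condition on $p$ reads $F>\frac14+\frac{3}{4\sqrt5}\approx0.5854$. The same threshold is known from two-way quantum key distribution \cite{chau}. We have $\kappa\to0$ as $p\to0$, and $\kappa<0.0221$ at $p=0.03$.

The angle in \eqref{eq:par} presupposes that $p$ is known. A variant needs only an upper bound. Fix an integer $q\ge1$ and set $\theta=\pi/(4q)$. After each pumping step, toss a fair coin. On heads, \emph{use} the pair for a rotation. On tails, \emph{test} it by measuring both halves in the $Z$ basis, which reveals $x$. Stop when the sum of $(-1)^x$ over the tested pairs reaches $q$.

\begin{proposition}\label{prop:drift}
Suppose the raw pairs are independent states $\omega_{p_j}$ with unknown $p_j\le p$. The variant pumps at most $2q/\beta$ pairs on average and has error at most $\pi^2/(8\beta q)+\zeta q/\beta$.
\end{proposition}
\begin{proof}
By the proof of Lemma~\ref{lem:pump}, a pair pumped from $n$ given raw pairs has
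\[
\Pr[z=1]=\frac{R}{1+R},\qquad \mathbb{E}(-1)^x=\frac{1}{1+R}\prod_j\frac{1-p_j}{1-p_j/2},
\]
where $R=\prod_jp_j/(2-p_j)$. By monotonicity in each $p_j$, these are at most $\zeta$ and at least $\beta$, also conditionally on all earlier rounds.

The tested sum has increments in $\{0,\pm1\}$ with conditional mean at least $\beta/2$. Optional stopping bounds the number $T$ of rounds by $\mathbb{E}T\le2q/\beta$. Because the coins are fair, the used sum minus the tested sum is a martingale with increments $\pm1$. At time $T$ it has mean zero and variance $\mathbb{E}T$. The total angle thus has mean $\theta q=\pi/4$ and variance $\theta^2\mathbb{E}T\le\pi^2/(8\beta q)$. A used pair has a phase error with total probability at most $\zeta\,\mathbb{E}T/2$. The argument for \eqref{eq:main} now applies.
\end{proof}

Taking $q=\lceil\beta m\rceil$ recovers the scaling of Theorem~\ref{thm:main}.

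\subsection{Consequences for VQC Architectures}
\begin{corollary}\label{cor:vqc}
Take any trained classifier with $K$ remote gates, each implemented with error at most $\delta$. Its expected accuracy with $S$ shots differs from that of the noiseless monolithic circuit by at most $SK\delta$. For every $\gamma\ge8K\delta$, it is also at least
\begin{equation}
\Pr_{(\mathbf{x},y)}[\,yf(\mathbf{x})\ge\gamma\,]-e^{-S\gamma^2/32}.
\end{equation}
\end{corollary}
\begin{proof}
The distribution of one shot changes by at most $K\delta$ in total variation, which gives the first claim. A shot yields a score in $[-2,2]$, so the mean score moves by at most $4K\delta\le\gamma/2$. Hoeffding's inequality gives the second claim.
\end{proof}

For a fixed margin $\gamma$ and $p<1-1/\sqrt5$, it therefore suffices to spend $O(K^{2+\kappa}\log K)$ raw pairs per shot. The number of shots does not grow with $K$.

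For comparison, consider the standard protocol and put $\epsilon=3p/4$. If exactly one of the $K$ pairs is faulty, the executed unitary differs from the intended one by a conjugated Pauli operator. Their Choi states are then orthogonal. For all circuit parameters, the circuit error is thus at least $K\epsilon(1-\epsilon)^{K-1}$.

Table~\ref{tab} evaluates both bounds at $p=0.03$, the noise parameter of \cite{sunkel}, applied here to the links. With 21 raw pairs per gate, the baseline already has a smaller error than ``Alternating Layers'' has under the standard protocol. In the last row, the entire baseline has a smaller error than a single standard remote CX.

\begin{table}[tb]
\centering
\caption{Proven bounds at $p=0.03$. The last two columns give the error of the whole circuit.}
\label{tab}
\begin{tabular}{lcccc}
\toprule
$(n,m)$ & Pairs/gate & Gate error & $K=15$ & $K=30$\\
\midrule
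Standard & $1$ & $0.0225$ & $\ge0.245$ & $\ge0.348$\\
$(2,10)$ & $\le21$ & $\le0.0063$ & $\le0.094$ & $\le0.188$\\
$(3,30)$ & $\le95$ & $\le0.0021$ & $\le0.032$ & $\le0.063$\\
$(3,100)$ & $\le314$ & $\le0.00095$ & $\le0.015$ & $\le0.029$\\
$(4,1000)$ & $\le4250$ & $\le0.00014$ & $\le0.0021$ & $\le0.0041$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Purifying the Pair Is Not Enough}
For a two-qubit operator $\rho$, let $\G(\rho)=\bra\Phi\rho\ket\Phi$ and $\B(\rho)=\tr\rho-\G(\rho)$. A \emph{filtered copy} of $\rho$ is $(C\otimes C')\rho(C\otimes C')^\dagger$, for arbitrary $2\times2$ matrices $C,C'$. We call $\rho\ge0$ \emph{$r$-noisy} if $\B\ge r\G$ holds for all its filtered copies. This property is preserved under sums, and separable states have it for $r\le1$.

\begin{theorem}\label{thm:pair}
There is an absolute constant $c_0\in(0,1)$ with the following property. Any LOCC protocol that acts only on two communication qubits per QPU outputs a $c_0p$-noisy pair, even with postselection and arbitrarily many raw pairs. In particular, its infidelity is at least $c_0p/2$.
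\end{theorem}
\begin{proof}
Put $\lambda=p/4$, so that $\lambda I\le\omega_p\le I$. Put $r=\eta^2\lambda$ for a small absolute constant $\eta$. All constants in $O(\cdot)$ are absolute, and $\|\cdot\|$ is the operator or vector norm.

After refining measurement outcomes, each round maps the stored pair $\rho$ to $\sigma=\sigma[\omega_p]$, where
\[
\sigma[W]=(A\otimes A')(\rho\otimes W)(A\otimes A')^\dagger
\]
and $A,A'$ each map the two qubits of one QPU to one qubit. The initial state is separable, and further filters can be absorbed into $A,A'$. By induction, it suffices to show that $\B(\sigma)\ge r\G(\sigma)$ whenever $\rho$ is $r$-noisy. Suppose instead that $\B(\sigma)<r\G(\sigma)$.

\emph{Step 1: The fresh pair is coupled weakly.} Choose local bases of the fresh pair such that $\ket{00}$ maximizes $\G(\sigma[\ket{v}\bra{v}])$ over unit product vectors $v$. Rescale $A$ so that the maximum is $1$. Let $A_i=A(I\otimes\ket i)$, define $A'_j$ likewise, and set $\rho_{ij}=\sigma[\ket{ij}\bra{ij}]$. Since $\lambda\sum\rho_{ij}\le\sigma\le\sum\rho_{ij}$,
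\begin{equation}\label{eq:weak}
\sum_{ij}\B(\rho_{ij})\le\eta^2\G(\sigma)\le4\eta^2 .
\end{equation}
Write $\rho_{00}=\ket\psi\bra\psi+\chi$ with $\ket\psi=\rho_{00}\ket\Phi$. Then $\chi\ge0$ and $\chi\ket\Phi=0$, and
\[
\|\psi-\Phi\|^2+\tr\chi=\B(\rho_{00})\le4\eta^2 .
\]
Both Schmidt coefficients of $\psi$ are therefore at least $1/2$. As $\psi$ lies in the range of $A_0\otimes A_0'$, both factors are invertible. Define
\[
P=A_1A_0^{-1}\otimes I,\qquad P'=I\otimes A_1'A_0'^{-1},
\]
and $t^2=\|P\|^2+\|P'\|^2$.

The Hermitian form $a\mapsto\G(\sigma[\ket{a0}\bra{a0}])$ is maximal at $\ket0$, so its off-diagonal entry $\bra\Phi P\ket\psi$ vanishes. Hence $\B(\rho_{10})\ge\|P\psi\|^2\ge\|P\|^2/4$, and likewise for $P'$. With \eqref{eq:weak}, this gives
\begin{equation}\label{eq:t}
t^2/4\le\B(\rho_{10})+\B(\rho_{01})\le\eta^2\G(\sigma)\le4\eta^2 .
\end{equation}

\emph{Step 2: The coupling adds noise of order $\lambda t^2$.} Let $w=\bra{00}\omega_p\ket{00}$ and $\ket\phi=\omega_p\ket{00}/w$. Then $\phi_{00}=1$ and $|\phi_{ij}|^2\le1/w$. The Schur complement $\omega'=\omega_p-w\ket\phi\bra\phi$ satisfies $\lambda\Pi\le\omega'\le\Pi$, where $\Pi=I-\ket{00}\bra{00}$. Thus
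\begin{gather*}
\sigma=wV\rho_{00}V^\dagger+\sigma[\omega'],\\
V=I+\phi_{10}P+\phi_{01}P'+\phi_{11}PP',
\end{gather*}
and
\begin{equation}\label{eq:noise}
\B(\sigma[\omega'])\ge\lambda t^2/4,\qquad \G(\sigma[\omega'])=O(t^2).
\end{equation}
It follows that $\G(\sigma)=O(w+t^2)$. Inserting this into \eqref{eq:t} gives $t^2=O(\eta^2w)$ for small $\eta$. Hence $\G(\sigma)=O(w)$ and $\|V-I\|=O(\eta)$.

Since $\chi$ is supported orthogonally to $\Phi$, we have $\B(V\chi V^\dagger)\ge\frac12\tr\chi$. Therefore $\frac w2\tr\chi\le\B(\sigma)=O(rw)$, that is, $\tr\chi=O(r)$.

\emph{Step 3: The coupling removes noise of order at most $rt^2$.} The product operator $R_0=(I+\phi_{10}P)(I+\phi_{01}P')$ satisfies $\|V-R_0\|\le t^2/w$. The vector $R_0\psi$ is within $O(\eta)$ of $\Phi$, so its $2\times2$ coefficient matrix has a bounded inverse. Hence there is an operator $C$ on the first qubit with
\[
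CR_0\psi=(V-R_0)\psi,\qquad \|C\|=O(t^2/w).
\]
Then $R=(I+C)R_0$ is a product operator with $R\psi=V\psi$ and $\|V-R\|=O(t^2/w)$. Consequently,
\[
\|V\rho_{00}V^\dagger-R\rho_{00}R^\dagger\|_1=\|V\chi V^\dagger-R\chi R^\dagger\|_1=O(rt^2/w).
\]
Now $R\rho_{00}R^\dagger$ is a filtered copy of $\rho$, so $\B-r\G$ is nonnegative on it. Together with \eqref{eq:noise}, this yields
\[
\B(\sigma)-r\G(\sigma)\ge\frac{\lambda t^2}{4}-O(rt^2)=\lambda t^2\Big(\frac14-O(\eta^2)\Big)\ge0
\]
for small $\eta$, a contradiction.

The theorem follows with $c_0=\eta^2/4$, since an $r$-noisy state has infidelity at least $r/(1+r)\ge r/2$.
\end{proof}

On this hardware, purification followed by the standard remote CX therefore always has error at least $c_0p/2$, whereas \eqref{eq:main} can be made to vanish.

\subsection{Optimality}
We call a protocol \emph{sequential} if it alternates two stages. The first purifies one pair on the two communication qubits per QPU, without touching the data. The second applies arbitrary LOCC to that pair and the data, and keeps only the data. Our protocol is sequential.

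\begin{theorem}\label{thm:lower}
Consider a remote CX with error $\delta$, implemented by two QPUs whose data have joint dimension $D$.

(a) With one communication qubit per QPU, $\delta\ge p/(8D^2)$, however many raw pairs are used.

(b) If the protocol is sequential and, on every input, consumes at most $m\ge1$ purified pairs on average, then $\delta\ge c_0p/(576D^3m)$.
\end{theorem}

The proof tracks two quantities. The determinant measures irreversible damage, as in the G-concurrence \cite{gour,sentis}, and the negativity \cite{vidal} measures the entanglement gained. We use Kober's inequality \cite{kober}: for $s_1,\dots,s_D\ge0$,
\begin{equation}\label{eq:kober}
\Big(\sum_is_i\Big)^2\le(D-1)\sum_is_i^2+D\Big(\prod_is_i\Big)^{2/D}.
\end{equation}

\begin{proof}
By truncation and continuity, we may assume a bounded number of rounds. In both cases, only the data survive from one round to the next. After refining outcomes, a round consumes a pair $\tau$ that may depend on the history. Its outcomes $o$ act on the data as
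\[
\Lambda_o(\rho)=(A\otimes A')(\rho\otimes\tau)(A\otimes A')^\dagger ,
\]
with local operators $A,A'$ depending on $o$, and $\sum_o\Lambda_o$ preserves the trace. In (a), $\tau=\omega_p$. In (b), $\tau$ is $r$-noisy with $r=c_0p$, by Theorem~\ref{thm:pair}. The classical record of a purification stage is independent of the data. We treat it as an extra round whose maps are multiples of the identity.

Entangle each data register maximally with a local reference, and let $J_o$ be the result of applying $\Lambda_o$ to this state. Then $\sum_o\tr J_o=1$. Each $J_o$ is obtained from $\tau$ by a product of two linear maps. By polar decomposition, it is a filtered copy of $\tau$ up to local isometries.

Let $\lambda_1(o)\ge\lambda_2(o)$ be the two largest eigenvalues of $J_o$. Let $\Gamma$ be the partial transpose on the second QPU and its reference, and let $\mathcal N(o)$ be the trace of the negative part of $J_o^\Gamma$. For each round, put
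\[
\ell=\sum_o\lambda_2(o),\qquad \nu=\sum_o\mathcal N(o).
\]
Both vanish in the extra rounds.

Below, $h$ ranges over complete histories. Let $L_h$ and $N_h$ be the sums of $\ell$ and $\nu$ along $h$. Let $J_h$ be the Choi operator of the composed map, $\pi_h$ its trace, and $f_h$ its overlap with the Choi state of CX. Then $\sum_h\pi_h=1$ and $\sum_hf_h\ge1-\delta$.

\emph{Step 1: Damage.} The spectral decomposition of $J_o$ gives orthogonal Kraus operators $V_k$ with $\tr(V_k^\dagger V_k)/D=\lambda_k(o)$. The homogeneous polynomial $\det(aV_1+bV_2)$ has a zero with $|a|^2+|b|^2=1$. After mixing $V_1$ and $V_2$ unitarily, one Kraus operator is thus singular and has weight at least $\lambda_2(o)$. Fix this Kraus representation. The inequality $|\det V|^{2/D}\le\tr(V^\dagger V)/D$ gives
\[
g_o:=\sum_k|\det V_k|^{2/D}\le\tr J_o-\lambda_2(o).
\]
Let $\mu_h$ be the product of the $g_o$ along $h$. It equals the sum of $|\det T|^{2/D}$ over all products $T$ of Kraus operators along $h$. Hence $\mu_h\le\pi_h$.

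Apply \eqref{eq:kober} to the singular values of each $T$, whose sum is at least $|\tr(\mathrm{CX}^\dagger T)|$. Summing over $T$ gives $\mu_h\ge Df_h-(D-1)\pi_h$, so $\sum_h\mu_h\ge1-D\delta$.

In each round, $e^{\ell}\sum_og_o\le e^\ell(1-\ell)\le1$. Induction over the rounds gives $\sum_h\mu_he^{L_h}\le1$. Since $e^L\ge1+L$, we obtain
\begin{equation}\label{eq:damage}
\sum_h(\pi_h-\mu_h)\le D\delta,\qquad\sum_h\mu_hL_h\le D\delta .
\end{equation}

\emph{Step 2: Entanglement.} On partially transposed states, $\Lambda_o$ acts as the map with Choi operator $J_o^\Gamma$. Write this map as $\mathcal P_o-\mathcal Q_o$, where the two completely positive maps correspond to the positive and negative parts of $J_o^\Gamma$. Then $\tr\mathcal Q_o^\dagger(I)=D\mathcal N(o)$, so $\mathcal Q_o^\dagger(I)\le D\mathcal N(o)I$. Trace preservation gives
\[
\sum_o(\mathcal P_o+\mathcal Q_o)^\dagger(I)\le(1+2D\nu)I .
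\]
Summed over its outcomes, a round therefore multiplies the trace norm of a partial transpose by at most $e^{2D\nu}$. The initial state is a product across the QPUs, so
\[
\sum_h\|J_h^\Gamma\|_1\,e^{-2DN_h}\le1 .
\]
The Choi state of CX has two Schmidt coefficients $1/\sqrt2$, so its partial transpose has operator norm $1/2$. Hence $f_h\le\frac12\|J_h^\Gamma\|_1$. We also have $f_h\le\pi_h$. A convex combination of these two bounds gives
\begin{align*}
f_h&\le\tfrac12\|J_h^\Gamma\|_1e^{-2DN_h}+\pi_h\big(1-e^{-2DN_h}\big)\\
&\le\tfrac12\|J_h^\Gamma\|_1e^{-2DN_h}+(\pi_h-\mu_h)+2D\mu_hN_h .
\end{align*}
Summing over $h$ and using \eqref{eq:damage}, we find
\begin{equation}\label{eq:budget}
\tfrac12\le(1+D)\delta+2D\sum_h\mu_hN_h .
\end{equation}

\emph{Step 3: Case (a).} Negativity is subadditive, and for a two-qubit vector it is the product of the two Schmidt coefficients. Let $C\otimes C'$ be the filter that produces $J_o$ from $\omega_p$, and put $\Delta=|\det C\det C'|$. Then $\mathcal N(o)\le(1-p)\Delta/2$.

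The two middle eigenvalues of $CC^\dagger\otimes C'C'^\dagger$ have product $\Delta^2$. Since $\omega_p\ge pI/4$, it follows that $\lambda_2(o)\ge p\Delta/4$. Hence $N_h\le2(1-p)L_h/p$. Now \eqref{eq:damage} and \eqref{eq:budget} give
\[
\tfrac12\le\Big(1+D+4D^2\,\frac{1-p}{p}\Big)\delta\le\frac{4D^2}{p}\,\delta .
\]

\emph{Step 4: Case (b).} Regard $J_o$ as an $r$-noisy two-qubit operator. Let its top unit eigenvector have Schmidt coefficients $s_1\ge s_2$. The remaining eigenvalues sum to at most $3\lambda_2$.

Local unitaries followed by the contraction $\mathrm{diag}(s_2/s_1,1)$ map this eigenvector to $\sqrt2s_2\Phi$. The resulting filtered copy has $\G\ge2\lambda_1s_2^2$ and $\B\le3\lambda_2$. Thus $2r\lambda_1s_2^2\le3\lambda_2$, and
\[
\mathcal N(o)\le\lambda_1s_1s_2+\tfrac32\lambda_2\le3\sqrt{\lambda_1\lambda_2/r}.
\]
Since $\sum_o\lambda_1(o)\le1$, Cauchy--Schwarz gives $\nu\le3\sqrt{\ell/r}$ in each round. If $h$ consumes $m_h$ purified pairs, then $N_h\le3\sqrt{m_hL_h/r}$.

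The $\pi_h$ are the probabilities for a maximally mixed input, so $\sum_h\mu_hm_h\le m$. Applying Cauchy--Schwarz once more, \eqref{eq:damage} and \eqref{eq:budget} give
\[
\tfrac12\le(1+D)\delta+6D\sqrt{mD\delta/r}.
\]
One of the two terms is at least $1/4$, and either case implies the claim.
\end{proof}

\section{Discussion}\label{sec:disc}
For $0<p<1-1/\sqrt5$, Theorems~\ref{thm:main} and~\ref{thm:lower}(a) show that two is the exact number of communication qubits per QPU needed to make the error of a remote CX vanish. With one, each remote gate carries an error that no protocol removes. This supports the preference for sparse architectures found in \cite{sunkel}. With two, the number of remote gates determines the cost of a classifier but no longer limits its accuracy. For fixed $p$ and $D$, the exponent $1+\kappa$ of our cost is within $\kappa$ of the best possible for sequential protocols.

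The main limitation is that we remove link noise only. The simulations in \cite{sunkel} put equal noise on all qubits, and we claim no improvement in that regime. Suppose each local gate or measurement fails independently with probability $p_{\rm loc}$. A fault-free run contains at most $4M+6m+4$ such operations on average, so a union bound adds $(4M+6m+4)p_{\rm loc}$ to \eqref{eq:main}. For $p=0.03$, $(n,m)=(3,30)$ and $p_{\rm loc}=10^{-6}$, the gate error stays below $0.0027$. This estimate ignores decoherence during waiting. The protocol is thus useful only when local operations are far better than links. Where a third communication qubit is available, two-level pumping \cite{jiang} needs far fewer pairs at high accuracy.

Some questions remain open. We do not know whether two communication qubits suffice for $1-1/\sqrt5\le p<2/3$, where the raw pairs are still entangled. Non-sequential protocols might beat the $1/\delta$ cost. The constants in our lower bounds are not optimized, and those in Theorem~\ref{thm:lower} weaken as $D$ grows. That theorem also concerns gates on unknown inputs, so it does not exclude shortcuts for a particular classifier or dataset.

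\section{Conclusion}\label{sec:con}
We gave a remote CX that reaches any desired accuracy from noisy Bell pairs with two communication qubits per QPU. It pumps away phase errors and averages bit errors over many small rotations. We proved that one communication qubit cannot achieve this, and that Bell-pair purification on two cannot either. When links are the only source of noise, the hardware considered in \cite{sunkel} can therefore run any VQC architecture at its monolithic accuracy, with polynomial overhead.

\end{document}
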